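\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{$\mathrm{(\theenumi)}$}
\renewcommand{\thefootnote}{}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}_q}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\op}{\mathrm{op}}
\begin{document}

\title{Quantum $b$-functions of cluster monomials:\\
a $q$-analogue of the theorems of Bernstein and Kashiwara}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every cluster monomial in a quantum Schubert cell of a
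symmetrizable Kac--Moody algebra has a quantum $b$-function, and that
this function divides a product of $q$-numbers $[ns+a]_q$ with positive
integers $n$ and $a$. The corresponding statement in several variables is
also proved. No prehomogeneous group action is needed. Cluster mutations
play the part that resolution of singularities plays for $q=1$.
\end{abstract}

\footnotetext{2020 {\it Mathematics Subject Classification}:
Primary 17B37; Secondary 13F60, 14F10.}
\footnotetext{{\it Keywords and Phrases}: quantum groups, $b$-functions,
quantum cluster algebras.}

\section{Introduction}

For a nonzero polynomial $f$ there are a differential operator $P(s)$ and
a nonzero polynomial $b(s)$ such that $P(s)f^{s+1}=b(s)f^s$. Sato found
such equations for relative invariants of prehomogeneous vector spaces.
Bernstein \cite{Be} showed that no group action is needed, and Kashiwara
\cite{Kas} showed that the roots of the minimal $b(s)$ are negative
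rational numbers.

The quantum version of Sato's equation was obtained by
Noumi--Umeda--Wakayama \cite{NUW} for the quantum determinant, and by
Kamita \cite{Kam} for all regular prehomogeneous vector spaces of
commutative parabolic type. These results, like the later work on quantum
Capelli operators \cite{BKV}, \cite{LSS}, concern multiplicity free
actions of quantum groups. In this paper we prove quantum versions of the
theorems of Bernstein and Kashiwara.

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra, $w$ an element of
its Weyl group, and $A_q(w)\subset U_q(\mathfrak n^-)$ the quantum
Schubert cell. It is a deformation of a polynomial ring. Examples are the
quantum matrix algebras, all the algebras $A_q(V)$ of \cite{Kam}, and
$U_q(\mathfrak n^-)$ itself in finite type. Let $\D$ be the algebra of
operators on $A_q(w)$ generated by the left multiplications and the skew
derivations $r'_i$. In the setting of \cite{Kam} it contains the operators
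${}^tg(\partial)$.

Bernstein's theorem is false for arbitrary elements of $A_q(w)$; it
already fails for $1+F$ when $\mathfrak g=\mathfrak{sl}_2$ (see Section
\ref{sec:main}). However, $A_q(w)$ is a quantum cluster algebra
\cite{GLS}, \cite{GY}, and so it has a distinguished family of elements,
the cluster monomials. The quantum relative invariant of \cite{Kam} is a
single frozen variable, whereas in general there are infinitely many
clusters. We prove the following.

\begin{thm}\label{thm:intro}
Let $f$ be any cluster monomial of $A_q(w)$. Then there exist
$P(s)\in\D[q^{\pm s/2}]$ and positive integers $n_1,a_1,\dots,n_l,a_l$
such that
\[
P(s)f^{s+1}=\prod_{j=1}^l[n_js+a_j]_q\;f^s\qquad(s\in\Z_{\ge0}),
\]
where $[n]_q=(q^n-q^{-n})/(q-q^{-1})$.
\end{thm}

In fact we allow an independent exponent for each variable of a cluster
(Theorem \ref{thm:main}). This is the analogue of the theorem of Sabbah
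\cite{Sa1} and Gyoja \cite{Gy} on several functions. We do not determine
the minimal $b$-function explicitly, and we do not claim that it is always
obtained from the classical one by passing to $q$-numbers, as it is in the
formula of \cite{Kam}.

The proof has three steps. We consider $b$-functions of one cluster torus
relative to another along toric divisors, and show that negativity and
rationality of their roots are preserved by mutation (Sections
\ref{sec:cones} and \ref{sec:mut}). We then glue finitely many tori and
obtain a functional equation made of left and right multiplications
(Section \ref{sec:cover}). Finally we apply this equation in a larger
Kac--Moody algebra, and restrict it to $A_q(w)$; the derivations appear at
this point (Section \ref{sec:main}).

Several tools are borrowed. Section \ref{sec:cones} adapts Sabbah's method
of fans \cite{Sa1}, in the Gr\"obner basis form due to Bahloul \cite{Ba}.
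The general theory of holonomic $q$-difference systems on tori is due to
Sabbah \cite{Sa2}; what we add in Section \ref{sec:mut} is the position of
the roots. The gluing is modelled on Muller's covers by freezing
\cite{Mu}, and it uses a sequence of mutations familiar from \cite{GLS}
and \cite{GY}. The enlargement of the Dynkin diagram is a variant of the
thickening of Bao--He \cite{BH}.

\section{Quantum Schubert cells}

We work over $\K=\mathbb C(v)$, where $q=v^2$. Let $(a_{ij})_{i,j\in I}$
be the Cartan matrix of $\mathfrak g$. We denote by $\alpha_i$,
$\varpi_i$, $s_i$ the simple roots, fundamental weights and simple
reflections, and normalize the invariant form so that
$(\alpha_i,\alpha_i)\in2\Z_{>0}$. Let $U^+=\langle E_i\rangle$ and
$U^-=\langle F_i\rangle$ be the two halves of $U_q(\mathfrak g)$. We use
the braid operators $T_i$ and the operators $r'_i$ on $U^-$ in the
conventions of \cite{Ja} and \cite{Kam}. Thus $r'_i(F_j)=\delta_{ij}$ and
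\begin{equation}\label{leibniz}
r'_i(yz)=y\,r'_i(z)+q^{(\alpha_i,\mu)}r'_i(y)\,z
\qquad(y\in U^-,\ z\in U^-_{-\mu}).
\end{equation}
The rule $(y,E_{j_1}\cdots E_{j_m})\mapsto r'_{j_m}\cdots r'_{j_1}(y)$
defines a non-degenerate pairing between $U^-_{-\mu}$ and $U^+_\mu$.

For a dominant integral weight $\lambda$ let $V(\lambda)$ be the
irreducible highest weight module, with extremal vectors $u_{w\lambda}$.
At $q=1$ it specializes to the irreducible $\mathfrak g$-module (see
\cite{Lu}). The quantum minor $D_{w,\lambda}\in U^-_{w\lambda-\lambda}$ is
defined by
\begin{equation}\label{minor}
r'_{j_m}\cdots r'_{j_1}(D_{w,\lambda})\,u_\lambda
=E_{j_1}\cdots E_{j_m}u_{w\lambda}
\qquad(\alpha_{j_1}+\dots+\alpha_{j_m}=\lambda-w\lambda).
\end{equation}
For a reduced expression $w=s_{i_1}\cdots s_{i_N}$ we set
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}),\qquad
Y_k=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})\in U^-_{-\beta_k}.
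\]
Let $A_q(w)$ be the algebra generated by $Y_1,\dots,Y_N$.

\begin{prop}\label{prop:known}
{\rm (see \cite{Lu}, \cite[\S\S1--2]{KKOP}, \cite[\S\S5--7]{GY})}
\begin{enumerate}
\item The ordered monomials in $Y_1,\dots,Y_N$ form a basis of $A_q(w)$.
\item We have $r'_i(A_q(w))\subset A_q(w)$ for all $i\in I$.
\item We have $D_{w,\lambda}\in A_q(w)$ and
$D_{w,\lambda}D_{w,\lambda'}\in\K^*D_{w,\lambda+\lambda'}$. For each
$\lambda$ there is an integral weight $\xi$ such that
$yD_{w,\lambda}=q^{(\xi,\mu)}D_{w,\lambda}\,y$ for all $\mu$ and all
$y\in A_q(w)_{-\mu}$.
\end{enumerate}
\end{prop}

The papers \cite{KKOP} and \cite{GY} use the graded dual of $U^+$. We
identify it with $U^-$ by the above pairing, replacing $q$ by $q^{-1}$ or
reversing products where their conventions require it. Then $r'_i$
corresponds to the operator $e_i^*$ of \cite{KKOP}.

For an integral weight $\xi$ let $K_\xi$ act on $A_q(w)_{-\mu}$ by
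$q^{(\xi,\mu)}$.

\begin{lem}\label{lem:right}
For every $z\in A_q(w)$ the right multiplication $\rho_z$ by $z$ belongs
to the algebra $\sum_\xi\D K_\xi$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:known} (iii) this holds for $z=D_{w,\lambda}$.
For $z$ of weight $-\mu$ we have
$\rho_{r'_i(z)}=r'_i\rho_z-q^{(\alpha_i,\mu)}\rho_zr'_i$ by
\eqref{leibniz}. Hence it suffices to show that, for given $\mu$ and large
$\lambda$, the elements $r'_{j_m}\cdots r'_{j_1}(D_{w,\lambda})$ of weight
$-\mu$ span $A_q(w)_{-\mu}$.

By \eqref{minor} such an element corresponds to the linear form
$x\mapsto E_{j_1}\cdots E_{j_m}x\,u_{w\lambda}$ on $U^+_\mu$. Since
$V(\lambda)$ is irreducible, their span has dimension
$\dim U^+_\mu u_{w\lambda}$, which is at least the corresponding dimension
at $q=1$. Set $\mathfrak n_w=\bigoplus_k\mathfrak g_{\beta_k}$. Since
$w^{-1}\mathfrak n_w\subset\mathfrak n^-$, the map
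$x\mapsto x\,u_{w\lambda}$ is injective on $U(\mathfrak n_w)_\mu$ when all
$\lambda(\alpha_i^\vee)$ are large. Finally
$\dim U(\mathfrak n_w)_\mu=\dim A_q(w)_{-\mu}$.
\end{proof}

\section{Quantum cluster algebras}

We recall some notions from \cite{BZ}. Let $\Gamma=\Z^N$, with standard
basis $e_1,\dots,e_N$, and let $\Lambda$ be an integral skew-symmetric
form on $\Gamma$. The quantum torus $\T$ has a $\K$-basis
$\{X^\gamma\}_{\gamma\in\Gamma}$ with
$X^\gamma X^\delta=v^{\Lambda(\gamma,\delta)}X^{\gamma+\delta}$. It is a
noetherian domain, and we denote its skew field of fractions by $\F$.

A seed $\Sigma$ consists of such a based torus, a set
$J\subset\{1,\dots,N\}$ of exchangeable indices, and an integral
$N\times J$ matrix $\tilde B=(b_{jk})$ whose columns $b^k$ satisfy
\begin{equation}\label{compat}
\Lambda(b^k,\gamma)=d_k\gamma_k\qquad(k\in J,\ \gamma\in\Gamma)
\end{equation}
for some positive integers $d_k$. The $J\times J$ submatrix is called the
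principal part; it satisfies $d_jb_{jk}=-d_kb_{kj}$. The elements
$x_k=X^{e_k}$ are the cluster variables of $\Sigma$, those with
$k\notin J$ are frozen, and the $X^\gamma$ with $\gamma\in\Z_{\ge0}^N$ are
the cluster monomials. Freezing $k\in J$ means deleting the column $b^k$.

Write $[a]_+=\max(a,0)$, also componentwise for vectors. The mutation at
$k\in J$ replaces $x_k$ by
\[
x'_k=X^{-e_k+[b^k]_+}+X^{-e_k+[-b^k]_+}.
\]
It changes the signs of the $k$-th row and column of $\tilde B$, and adds
$[b_{jk}]_+[b_{kl}]_+-[-b_{jk}]_+[-b_{kl}]_+$ to every other entry
$b_{jl}$. The result is a seed $\Sigma'$ in $\F$ with the same $d_k$.

Let $\A\subset\F$ be the algebra generated by the cluster variables of all
seeds mutation equivalent to $\Sigma$ and by the inverses of the frozen
variables. It is contained in the torus of each of these seeds. The
antiautomorphism of $\T$ which inverts $v$ and fixes every $X^\gamma$ fixes
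all cluster variables. It is called the bar involution.

We need the following form of the mutation rule (see \cite[\S\S3--4]{BZ}).
Set $\Gamma_0=\bigoplus_{j\in J}\Z b^j$, and mark the data of $\Sigma'$ by
primes. For $\varepsilon=\pm1$ let $\phi$ be the involution of $\Gamma$
with $\phi(e_k)=-e_k+[-\varepsilon b^k]_+$ and $\phi(e_j)=e_j$ for
$j\ne k$. It carries $\Lambda'$ to $\Lambda$, $\Gamma'_0$ to $\Gamma_0$,
and $(b')^k$ to $-b^k$. Put
\[
X_\varepsilon^\gamma=(X')^{\phi(\gamma)},\quad y=X^{\varepsilon b^k},\quad
d=\varepsilon d_k,\quad \psi_m(y)=\prod_{j=1}^m(1+v^{-(2j-1)d}y).
\]
From $x'_k=X^{\phi(e_k)}(1+v^{-d}y)$ we obtain, for $m\ge0$,
\begin{equation}\label{mut1}
\begin{aligned}
X^\gamma&=X_\varepsilon^\gamma\prod_{j=1}^m(1+v^{(2j-1)d}y)
&&\text{if }\gamma_k=m,\\
X^\gamma\psi_m(y)&=X_\varepsilon^\gamma&&\text{if }\gamma_k=-m.
\end{aligned}
\end{equation}
In particular $y=X_\varepsilon^{\varepsilon b^k}$, and
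\begin{equation}\label{mut2}
X^\gamma\psi_m(y)\in X_\varepsilon^\gamma\,(1+y\K[y])
\qquad\text{if }\gamma_k\ge-m.
\end{equation}

Let $\bi=(i_1,i_2,\dots)$ be any finite sequence in $I$. Let $k^+$ be the
least $l>k$ with $i_l=i_k$, or $\infty$ if there is none. For
$k^+<\infty$ we set
\begin{equation}\label{word}
b_{jk}=\begin{cases}
1&(k=j^+),\\ -1&(j=k^+),\\
a_{i_ji_k}&(j<k<j^+<k^+),\\ -a_{i_ji_k}&(k<j<k^+<j^+),\\
0&(\text{otherwise}).
\end{cases}
\end{equation}
We denote this matrix by $\tilde B(\bi)$. Its principal part, indexed by
$\{k\mid k^+<\infty\}$, is denoted by $B(\bi)$.

\begin{thm}\label{thm:GY}
{\rm (\cite[Theorem 7.3]{GY}; see \cite{GLS} for symmetric type)}
Let $\bi$ be a reduced word of $w$. There is a seed with matrix
$\pm\tilde B(\bi)$ whose $k$-th variable is
$D_{s_{i_1}\cdots s_{i_k},\varpi_{i_k}}$, multiplied by a nonzero scalar
depending only on $i_1,\dots,i_k$. The cluster variables of all seeds
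mutation equivalent to it are weight vectors of $A_q(w)$, and they
generate $A_q(w)$.
\end{thm}

The seeds in this mutation class are called the seeds of $A_q(w)$, and
their cluster monomials are the cluster monomials of $A_q(w)$.

\section{Filtrations by cones}\label{sec:cones}

In this section $R$ is any left noetherian $\K$-subalgebra of $\F$. For
$S\subset\Gamma\otimes\R$ let $\T_S$ be the span of the $X^\gamma$ with
$\gamma\in S\cap\Gamma$, and let $R\T_S\subset\F$ be the left $R$-module
generated by $\T_S$. We write $\T_{\nu\ge c}$ when $S$ is the half-space
defined by a linear form $\nu$. We shall compare these modules with their
intersections. Note that the $X^\gamma$ need not be independent over $R$.

\begin{lem}\label{lem:fan}
There is a finite set $\Omega\subset\Gamma$ with the following property.
Let $\tau\subset\mathrm{Hom}(\Gamma,\R)$ be a convex cone on which no
element of $\Omega$ takes both positive and negative values. Then for
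$\nu_1,\dots,\nu_p\in\tau$ $(p\ge1)$ we have
\begin{equation}\label{inter}
\bigcap_{i=1}^pR\T_{\nu_i\ge0}=R\T_{\{\nu_1\ge0,\dots,\nu_p\ge0\}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma(n)=\Gamma\cap[-n,n]^N$. The monoid
$M=\{(n,\gamma)\mid n\in\Z_{\ge0},\ \gamma\in\Gamma(n)\}$ is finitely
generated. Fix a translation invariant total order $\prec$ on $\Gamma$.
For $(n,\gamma)\in M$ we define a left ideal of $R$ by
\[
I_{n,\gamma}=\Bigl\{g\in R\Bigm|
gX^\gamma\in\sum_{\delta\in\Gamma(n),\ \delta\succ\gamma}RX^\delta\Bigr\}.
\]
Right multiplication by monomials shows that $\bigoplus I_{n,\gamma}$ is a
left ideal of the left noetherian monoid ring $R[M]$. Choose finitely many
homogeneous generators, and one defining relation for each. Let
$\Omega_\prec$ be the finite set of the differences $\delta-\gamma\succ0$
occurring in these relations. Then for all $(n,\gamma)\in M$ we have
\begin{equation}\label{reduce}
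I_{n,\gamma}X^\gamma\subset
\sum_{\omega\in\Omega_\prec,\ \gamma+\omega\in\Gamma(n)}RX^{\gamma+\omega}.
\end{equation}

We first prove \eqref{inter} when all the $\nu_i$ lie in the cone
$\tau_\prec=\{\nu\mid\nu(\Omega_\prec)\ge0\}$. Let $h$ belong to the left
side. Choose an expression of $h$ in each $R\T_{\nu_i\ge0}$, and take $n$
so large that all exponents lie in $\Gamma(n)$. Let $C_\gamma$ be a
$\K$-linear complement of $I_{n,\gamma}$ in $R$. The sum
$\sum_{\gamma\in\Gamma(n)}C_\gamma X^\gamma$ is direct, since the
coefficient of the least exponent in a relation lies in $I_{n,\gamma}$.
Running through $\Gamma(n)$ in increasing order and using \eqref{reduce},
we can rewrite each of our expressions as an element of this sum. For the
$i$-th expression the condition $\nu_i\ge0$ on the exponents is preserved.
The result is independent of $i$, and \eqref{inter} follows.

The set of all orders is a closed subset of the compact space
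$\{\pm\}^{\Gamma\setminus\{0\}}$. The orders for which $\Omega_\prec$ is
positive form a neighborhood of $\prec$. Choose finitely many of these
neighborhoods covering the set. Every linear form is refined by an order,
so the corresponding cones $\tau_\prec$ cover $\mathrm{Hom}(\Gamma,\R)$.
Let $\Omega$ be the union of the corresponding $\Omega_\prec$. If $\tau$
is as in the statement, a relative interior point of $\tau$ lies in one of
these $\tau_\prec$. The sign condition then gives $\tau\subset\tau_\prec$.
\end{proof}

\begin{prop}\label{prop:cone}
Let $\sigma\subset\mathrm{Hom}(\Gamma,\R)$ be a nonzero rational
polyhedral cone containing no line, with dual cone $\sigma^\vee$. There
are nonzero integral forms $\nu_1,\dots,\nu_p\in\sigma$ such that for every
$\delta\in\Gamma$ and all sufficiently large $c$
\[
\bigcap_{i=1}^pR\T_{\nu_i\ge c}\subset R\T_{\delta+\sigma^\vee}.
\]
\end{prop}

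\begin{proof}
Set $C=\sigma^\vee\cap\Gamma$. Let $Z$ be the set of the sums of all
subsets of $\Omega$. For $z\in Z$ let $C_z$ be the monoid generated by $C$
and $Z-z$, and let $\sigma_z$ be its dual cone. The cones $\sigma_z$ have
union $\sigma$. For each $\omega\in\Omega$ one of $\pm\omega$ lies in
$Z-z$, so Lemma \ref{lem:fan} applies to $\sigma_z$. Let
$\nu_1,\dots,\nu_p$ be a list of nonzero integral generators of all the
$\sigma_z$. By Gordan's lemma there is a finite set $G\subset\Gamma$ with
$\sigma_z^\vee\cap\Gamma\subset G+C_z$ for all $z$. Hence
\[
\bigcap_iR\T_{\nu_i\ge0}\subset H:=\bigcap_{z\in Z}R\T_{G+C_z}.
\]

The ring $R_C=R\otimes\T_C^{\op}$ is a quotient of an iterated skew
polynomial ring over $R$, so it is left noetherian. We show that $H$ is a
finitely generated $R_C$-module, by Serre's argument for projective space.
Let $S=R_C[\xi_z\mid z\in Z]$ be the skew polynomial ring in which the
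$\xi_z$ have degree one, commute with $R$, and $q$-commute with each other
and with the monomials of $\T_C^{\op}$ as the $X^z$ do in $\T^{\op}$. It
is left noetherian. Writing $nZ$ for the set of sums of $n$ elements of
$Z$, we have a finitely generated graded $S$-module
\[
L=\bigoplus_{n\ge0}R\T_{G+C+nZ},
\]
on which $\xi_z$ acts as right multiplication by $X^z$. The degree zero
part of $L[\xi_z^{-1}]$ is $R\T_{G+C_z}$. Thus $H$ is the degree zero part
of $H^0$ of the \v Cech complex of $L$ formed with the normal elements
$\xi_z$.

The \v Cech complex is bounded and is an exact functor of the module. For
the module $S$ it decomposes according to the Laurent monomials in the
$\xi_z$, exactly as in the commutative case. So its cohomology is finitely
generated over $R_C$ in each degree. Present a finitely generated graded
module as a quotient of a free one of finite rank. The long exact sequence
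and descending induction on the cohomological degree give the same
finiteness for every such module, and in particular for $L$.

Since $C$ generates the group $\Gamma$, it follows that
$H\subset R\T_{C-\delta_0}$ for some $\delta_0\in\Gamma$. Multiplying on
the right by $X^{\delta+\delta_0}$, we obtain the assertion for
$c\ge\max_i\nu_i(\delta+\delta_0)$.
\end{proof}

\section{$b$-functions and mutations}\label{sec:mut}

By \eqref{compat} the map $\eta\mapsto\Lambda(\eta,\cdot)$ is injective on
$\Gamma_0$. We regard $\eta\in\Gamma_0$ as a linear form in this way, so
that $X^\eta X^\gamma=q^{\eta(\gamma)}X^\gamma X^\eta$. Let
$\sigma\subset\Gamma_0\otimes\R$ be a cone which is isotropic for
$\Lambda$. We call an element $\sigma$-\emph{admissible} if it is a
finite, possibly empty, product of the commuting elements
\[
1-q^aX^\eta\qquad(a\in\Z_{>0},\ 0\ne\eta\in\sigma\cap\Gamma_0).
\]
Let $R\subset\F$ be a left noetherian subalgebra. We consider the following
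condition on a seed.
\begin{itemize}
\item[$(\mathrm N_R)$] For every primitive $\eta\in\Gamma_0$, the module
$R\T_{\eta>0}$ contains an $\R_{\ge0}\eta$-admissible element
$\varphi(X^\eta)$.
\end{itemize}
The polynomial $\varphi$ plays the role of a $b$-function along the toric
divisor defined by $\eta$.

\begin{lem}\label{lem:adm}
Assume $(\mathrm N_R)$. Let $\sigma\subset\Gamma_0\otimes\R$ be a nonzero
isotropic rational polyhedral cone containing no line. Then for every
$\delta\in\Gamma$ the module $R\T_{\delta+\sigma^\vee}$ contains a
$\sigma$-admissible element.
\end{lem}

\begin{proof}
Let $\varphi(X^\eta)\in R\T_{\eta>0}$ be admissible. If $\eta(\gamma)=c$,
then $X^\gamma\varphi(q^cX^\eta)=\varphi(X^\eta)X^\gamma\in R\T_{\eta>c}$.
Hence $R\T_{\eta\ge c}\,\varphi(q^cX^\eta)\subset R\T_{\eta\ge c+1}$ for
$c\in\Z$. For $c\ge1$ we obtain an admissible element
\[
\varphi(X^\eta)\varphi(qX^\eta)\cdots\varphi(q^{c-1}X^\eta)
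\in R\T_{\eta\ge c}.
\]
Rescale the forms $\nu_i$ of Proposition \ref{prop:cone} to primitive
elements of $\Gamma_0$, and take such an element for each $\nu_i$. Since
$\sigma$ is isotropic, right multiplication by a $\sigma$-admissible
element preserves each $R\T_{\nu_i\ge c}$. So the product of the chosen
elements lies in $\bigcap_iR\T_{\nu_i\ge c}$, and we take $c$ large.
\end{proof}

\begin{prop}\label{prop:mut}
If $\Sigma$ satisfies $(\mathrm N_R)$, then so does its mutation $\Sigma'$
at any $k\in J$.
\end{prop}

\begin{proof}
Let $\eta'\in\Gamma'_0$ be primitive. We use the notation of
\eqref{mut1}, and put $\eta=\phi(\eta')$. The number
$\eta(b^k)=-\Lambda'(\eta',(b')^k)$ does not depend on $\varepsilon$.
Choose $\varepsilon$ so that $\eta(\varepsilon b^k)\ge0$, taking
$\varepsilon=1$ if $\eta(b^k)=0$. We have to find an admissible polynomial
in $X_\varepsilon^\eta$ belonging to
\[
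M'=R\T'_{\eta'>0}=\sum_{\eta(\gamma)>0}RX_\varepsilon^\gamma.
\]
Take an admissible $\varphi(X^\eta)\in R\T_{\eta>0}$. Only finitely many
monomials occur in an expression of it, so \eqref{mut2} gives
\begin{equation}\label{first}
\varphi(X^\eta)\,\psi_m(y)\in M'\qquad\text{for large }m.
\end{equation}

Suppose that $\eta(\varepsilon b^k)>0$. By \eqref{mut2} the left side of
\eqref{first} is congruent to $\varphi(X_\varepsilon^\eta)$ modulo $M'$
for large $m$. Hence $\varphi(X_\varepsilon^\eta)\in M'$.

From now on $\eta(b^k)=0$ and $\varepsilon=1$, so that $d>0$. Let
$L=\Gamma_0\cap(\R\eta+\R b^k)$. For $\xi\in L$ we have $\xi_k=0$ and
$\eta(\xi)=0$. Hence $X^\xi=X_\varepsilon^\xi$, the ring $\T_L$ is
commutative, and $\mathfrak a=\T_L\cap M'$ is an ideal of $\T_L$.

If $\eta=b^k$, then $R\T_{\eta>0}\subset M'$ by \eqref{mut1}, and
$\varphi(X^\eta)\in\mathfrak a$. If $\eta=-b^k$, then the element
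\eqref{first} divides the admissible element
$\varphi(X^\eta)\prod_{j=1}^m(1-q^{(2j-1)d}X^{2\eta})$ in $\T_L$.

It remains to treat the case where $\eta$ and $b^k$ are linearly
independent. Let $\sigma$ be the cone which they span. Choose
$\delta\in\Gamma$ with $\eta(\delta)>0$ and $\delta_k\ge0$. By Lemma
\ref{lem:adm} and \eqref{mut1} there is a $\sigma$-admissible element
\begin{equation}\label{second}
\Pi\in R\T_{\{\gamma\mid\eta(\gamma)>0,\ \gamma_k\ge0\}}\subset M'.
\end{equation}

Call an element $t$ of the algebraic closure $\overline\K$
\emph{negative} if $t^n=q^{-a}$ for some positive integers $n,a$. Products
and $n$-th roots of negative elements are negative, and $1$ is not
negative. Let $\chi:\T_L\to\overline\K$ be a $\K$-algebra homomorphism
vanishing on $\mathfrak a$. We claim that $\chi(X^\eta)$ lies in a finite
set of negative elements independent of $\chi$.

This is clear if $\varphi(\chi(X^\eta))=0$. Otherwise \eqref{first} gives
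$\chi(y^{-1})=-v^{-(2j-1)d}$ for some $j\le m$, so that $\chi(y^{-1})$ is
negative. By \eqref{second} we have $\chi(X^\xi)=q^{-a}$ for one of the
finitely many factors $1-q^aX^\xi$ of $\Pi$. Write
$n_0\xi=n_1\eta+n_2b^k$ with integers $n_0>0$ and $n_1,n_2\ge0$. Then
\[
\chi(X^\eta)^{n_1}=q^{-an_0}\,\chi(y^{-1})^{n_2}.
\]
The right side is negative. Therefore $n_1>0$, and the claim follows.

Thus some admissible polynomial in $X^\eta$ vanishes at all zeros of
$\mathfrak a$. By the Nullstellensatz a power of it belongs to
$\mathfrak a$.
\end{proof}

\begin{thm}\label{thm:tori}
Let $\Sigma$ and $\Sigma_1$ be mutation equivalent seeds, and let $\T_1$
be the torus of $\Sigma_1$. Then $\Sigma$ satisfies $(\mathrm N_{\T_1})$.
\end{thm}

\begin{proof}
The seed $\Sigma_1$ satisfies $(\mathrm N_{\T_1})$ with $\varphi=1$,
because $1=X^{-\gamma}X^\gamma$. Now apply Proposition \ref{prop:mut}
repeatedly.
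\end{proof}

\section{Functional equations in cluster algebras}\label{sec:cover}

In this section we fix a seed with principal part $\pm B(\bi)$. The
sequence $\bi$ need not be reduced, and the frozen indices and their rows
are arbitrary. Replacing $(v,\Lambda,\tilde B)$ by
$(v^{-1},-\Lambda,-\tilde B)$ does not change the cluster monomials, so we
may assume that the sign is $+$. We set $\bi'=(i_2,i_3,\dots)$.

\begin{lem}\label{lem:row}
Let $1=k_1<\dots<k_{m+1}$ be the positions of $i_1$ in $\bi$, and assume
$m\ge1$. Mutate at $k_1,\dots,k_m$ in this order, and let $z_r$ be the
variable created at the $r$-th step.
\begin{enumerate}
\item If we freeze $x_1$ in the initial seed, or $z_m$ in the final seed,
then the principal part becomes $B(\bi')$ up to renumbering.
\item We have $\A x_1^n+\A z_m^n=\A$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The assertion on $x_1$ is clear from \eqref{word}. Below, terms
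involving $e_{k_0}$, $e_{k_{m+1}}$, or matrix entries with these indices,
are to be omitted. Let $j$ denote an exchangeable index with
$i_j\ne i_1$. For $0\le r\le m$ put $t_j(r)=-a_{i_ji_1}$ if
$j<k_{r+1}<j^+$, and $t_j(r)=0$ otherwise. Then $t_j(r)\ge0$, $t_j(0)=0$,
and by \eqref{word}
\[
b_{jk_r}=t_j(r)-t_j(r-1),\qquad b_{k_{r-1}k_r}=1,\qquad b_{k_{r+1}k_r}=-1.
\]
Let $c^r$ be the $k_r$-th column just before the $r$-th mutation. We claim
that its exchangeable entries are $t_j(r)$ at $j$, $-1$ at $k_{r\pm1}$,
and $0$ elsewhere. This holds for $r=1$. Suppose that it holds for $r$.
The $d_{k_r}$ are all equal, so the only positive entries of the $k_r$-th
row are the entries $1$ at $k_{r\pm1}$. Hence, in the principal part, the
mutation changes the signs of the $k_r$-th row and column, adds $t_j(r)$
to the entries $(j,k_{r\pm1})$, changes the transposed entries
accordingly, and does nothing else. This gives the claim for $r+1$.

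At the end, the entry $(j,k_r)$ with $r<m$ is $t_j(r+1)-t_j(r)$, which is
the original $b_{jk_{r+1}}$. The entries $(k_r,k_{r+1})$ have changed sign
twice. So deleting $k_m$ and renaming $k_r$ as $k_{r+1}$ gives $B(\bi')$.

(ii) Put $z_0=1$, $\gamma^0=0$ and
\[
\gamma^r=-e_{k_r}+[c^r]_+,\qquad
\delta^r=-e_{k_r}+[-c^r]_+-e_{k_{r-1}}.
\]
These vectors do not involve $k_1,\dots,k_{r-1}$. In the initial torus
the $r$-th exchange relation therefore reads
\[
z_r=v^{n_r}z_{r-1}X^{\delta^r}+X^{\gamma^r}\qquad(n_r\in\Z).
\]
The $k_r$-th column is not affected by the first $r-2$ mutations. The
mutation rule gives $c^1=b^{k_1}$ and
$c^r=b^{k_r}+[c^{r-1}]_+-2e_{k_{r-1}}$ for $r>1$, including the frozen
entries. Hence $\gamma^r=\gamma^{r-1}+\delta^r+b^{k_r}$. By induction
$z_m$ is a linear combination, with nonzero coefficients, of
\[
X^{\delta+b^{k_1}+\dots+b^{k_r}}\quad(0\le r\le m),
\qquad\text{where }\delta=\delta^1+\dots+\delta^m.
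\]
Modulo frozen coordinates we have $\delta^r\equiv e_{k_{r+1}}-e_{k_r}$,
and so $\delta\equiv-e_1$.

Write $x=x_1$ and $d=d_1$. We have shown that $z_m=\Delta x'$, where
$\Delta$ is a nonzero scalar multiple of a frozen Laurent monomial,
$x'=x^{-1}+z$, and $zx=q^dxz$ by \eqref{compat}. The element
$\theta=1-xx'=-xz$ of $\A$ satisfies $\theta x=q^dx\theta$ and
$x'x=1-q^d\theta$. Therefore
\[
(x')^nx^n=\prod_{j=1}^n(1-q^{jd}\theta),\qquad
x^n(x')^n=\prod_{j=0}^{n-1}(1-q^{-jd}\theta).
\]
These polynomials in $\theta$ are coprime, and $\A(x')^n=\A z_m^n$. The
assertion follows.
\end{proof}

\begin{prop}\label{prop:cover}
There are finitely many seeds $\Sigma_j$ of $\A$ such that, if $p_j$
denotes the product of the exchangeable variables of $\Sigma_j$, then
\[
\sum_j\A p_j^n=\A=\sum_jp_j^n\A\qquad(n\ge1).
\]
\end{prop}

\begin{proof}
By the bar involution it suffices to prove the first equality. We use
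induction on the length of $\bi$. If there is no exchangeable index, we
take $p_1=1$. If $i_1$ occurs only once, then $B(\bi)=B(\bi')$.

Otherwise let $x$ be $x_1$ or $z_m$, and freeze it as in Lemma
\ref{lem:row} (i). The inductive hypothesis gives finitely many seeds
$\Sigma_j$ of $\A$ containing $x$, and for each $n$ an equation
$1=\sum_jg_j\bar p_j^{\,n}$. Here $\bar p_j$ is the product of the
exchangeable variables other than $x$, and $g_j$ is a polynomial in
$x^{\pm1}$ and in elements of $\A$ which $q$-commute with $x$. For large
$n'$ we have $x^{n'}g_j\in\A x^n$, and hence $x^{n'}\in\sum_j\A p_j^n$.
Take the union of the two families of seeds, and apply Lemma
\ref{lem:row} (ii).
\end{proof}

By a \emph{$b$-product} in $s\in\Z^N$ we mean a finite product of factors
$[n\cdot s+a]_q$ with $n\in\Z_{\ge0}^N$ and $a\in\Z_{>0}$.

\begin{thm}\label{thm:two}
Let $\Sigma$ be any seed of $\A$, with monomials $X^\gamma$, and let
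$\kappa\in\Z_{\ge0}^N$. There are a $b$-product $b(s)$, finitely many
elements $g_i,h_i\in\A$, and integral linear forms $\ell_i$ such that
\begin{equation}\label{twosided}
\sum_iv^{\ell_i(s)}\,g_iX^{s+\kappa}h_i=b(s)X^s\qquad(s\in\Z^N).
\end{equation}
\end{thm}

\begin{proof}
We may assume $J\ne\emptyset$. The algebra $\T\otimes\T^{\op}$ is the
torus of the seed with form $\Lambda\oplus(-\Lambda)$ and matrix
$\tilde B\oplus(-\tilde B)$. Let $\T_j$ be the tori of the seeds in
Proposition \ref{prop:cover}. Mutating in the two factors separately, we
reach seeds with tori $\T_j\otimes\T_l^{\op}$ for all $j,l$.

For $k\in J$ the vector $\eta^k=(b^k,-b^k)$ is the sum of two columns of
the doubled matrix. It defines the linear form
$(\gamma,\gamma')\mapsto d_k(\gamma_k+\gamma'_k)$. Hence the cone $\sigma$
spanned by the $\eta^k$ is isotropic and contains no line. Let
$\mathcal V$ be the span of the $X^\gamma\otimes X^{\gamma'}$ with
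$\gamma_k+\gamma'_k\ge\kappa_k$ for all $k\in J$. By Theorem
\ref{thm:tori} and Lemma \ref{lem:adm}, each module
$(\T_j\otimes\T_l^{\op})\mathcal V$ contains a $\sigma$-admissible
element. The product $\Pi$ of these elements lies in all the modules,
since $\mathcal V$ is stable under right multiplication by
$\sigma$-admissible elements. For large $n$ we thus have
\[
(p_j^n\otimes p_l^n)\,\Pi\in(\A\otimes\A^{\op})\mathcal V
\qquad\text{for all }j,l.
\]
Proposition \ref{prop:cover} now gives
$\Pi\in(\A\otimes\A^{\op})\mathcal V$.

This is a relation in $\T\otimes\T^{\op}$, which acts on $\T$ by left and
right multiplication. We apply it to $X^s$. The monomial with exponent
$\sum_kn_k\eta^k$ multiplies $X^s$ by $q^{\sum_kd_kn_ks_k}$. Thus $\Pi$
multiplies $X^s$ by a product of factors $1-q^{n\cdot s+a}$ with
$n\in\Z_{\ge0}^N$ and $a>0$. For
$X^\gamma\otimes X^{\gamma'}\in\mathcal V$ we have
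\[
X^\gamma X^sX^{\gamma'}=v^{\ell(s)+c}X^{\gamma+\gamma'-\kappa}X^{s+\kappa}
\]
with an integral linear form $\ell$ and a constant $c$, and
$X^{\gamma+\gamma'-\kappa}\in\A$. Finally, $[m]_q$ is the product of
$1-q^m$ and $(1+q^{-m})/(q^{-1}-q)$. Multiplying our relation by factors of
the latter kind, we obtain \eqref{twosided}.
\end{proof}

\section{Quantum $b$-functions of cluster monomials}\label{sec:main}

We can now prove the main theorem in its general form.

\begin{thm}\label{thm:main}
Let $\Sigma$ be any seed of $A_q(w)$, with cluster monomials $X^s$, and
let $\kappa\in\Z_{\ge0}^N$. Then there are a $b$-product $b(s)$ and an
operator $P(s)\in\D[v^{\pm s_1},\dots,v^{\pm s_N}]$ such that
\[
P(s)X^{s+\kappa}=b(s)X^s\qquad(s\in\Z_{\ge0}^N).
\]
\end{thm}

For $f=X^\kappa$ and $s\in\Z_{\ge0}$ we have $f^s=X^{s\kappa}$. So Theorem
\ref{thm:intro} follows by restricting to the multiples of $\kappa$ and
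dividing by the constant factors, which are nonzero.

Theorem \ref{thm:two} cannot be used directly, because the frozen
variables are inverted there. We first embed $A_q(w)$ in a larger cell
whose frozen variables can be removed by derivations.

Let $e$ be a common multiple of the numbers $(\alpha_i,\alpha_i)/2$. We
add a new simple root $\alpha_0$ with $(\alpha_0,\alpha_0)=2e$ and
$(\alpha_0,\alpha_i)=-e$ for all $i\in I$. This defines a symmetrizable
Kac--Moody algebra $\tilde{\mathfrak g}$, and $U^-\subset\tilde U^-$. Set
\[
\tilde w=ws_0w^{-1},\qquad\beta=w\alpha_0,\qquad
\tilde\bi=(i_1,\dots,i_N,0,i_N,\dots,i_1).
\]
Then $\tilde w$ is the reflection in $\beta$. The roots attached to
$\tilde\bi$ are $\beta_1,\dots,\beta_N$, then $\beta$, and then roots
$ws_0\alpha$ with $\alpha$ a positive root of $\mathfrak g$. In the last
$N+1$ of them the coefficient of $\alpha_0$ is positive. Hence
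$\tilde\bi$ is reduced and $A_q(w)\subset A_q(\tilde w)$. Moreover the
algebra homomorphism
\[
\mathrm{pr}:\tilde U^-\to U^-,\qquad F_0\mapsto0,\quad
F_i\mapsto F_i\quad(i\in I)
\]
maps $A_q(\tilde w)$ onto $A_q(w)$.

\begin{lem}\label{lem:pi}
Let $\lambda$ be a dominant integral weight of $\tilde{\mathfrak g}$.
There is a polynomial $\pi$ in the operators $r'_i$ $(i\in I\cup\{0\})$
such that $\pi(yD_{\tilde w,\lambda})=y$ for all $y\in U^-$.
\end{lem}

\begin{proof}
Call an operator $\partial$ on $\tilde U^-$ left linear if
$\partial(yz)=y\,\partial(z)$ for $y\in U^-$ and $z\in\tilde U^-$. By
\eqref{leibniz} the operator $r'_0$ is left linear. If $\partial$ is left
linear and raises weights by $\mu$, then \eqref{leibniz} shows that
\begin{equation}\label{twist}
r'_i\partial-q^{-(\alpha_i,\mu)}\partial r'_i\qquad(i\in I)
\end{equation}
is left linear.

The coefficient of $\alpha_0$ in $\beta$ is $1$. Hence a nonzero root
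vector $x_\beta\in\tilde{\mathfrak g}_\beta$ is obtained from
$x_{\alpha_0}$ by successive brackets with Chevalley generators
$x_{\alpha_i}$, $i\in I$. Let $\partial$ be the left linear operator
obtained from $r'_0$ by the corresponding operations \eqref{twist}. Put
$m=\lambda(\beta^\vee)$, so that $\tilde w\lambda=\lambda-m\beta$. By
\eqref{minor} we have
\[
\partial^m(D_{\tilde w,\lambda})\,u_\lambda=E^mu_{\tilde w\lambda},
\]
where $E\in\tilde U^+$ specializes to $\pm x_\beta$ at $q=1$. Since
$\beta$ is a real root, $x_\beta^mu_{\tilde w\lambda}\ne0$ by the
representation theory of $\mathfrak{sl}_2$. So
$\partial^m(D_{\tilde w,\lambda})$ is a nonzero scalar, and a multiple of
$\partial^m$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bi=(i_1,\dots,i_N)$. The first $N$ initial variables of
$A_q(\tilde w)$ are those of $A_q(w)$. By \eqref{word}, each column of
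$\tilde B(\bi)$, extended by zeros, is the corresponding column of
$\tilde B(\tilde\bi)$. Both properties persist under mutation at indices
which are exchangeable for $A_q(w)$. Hence the variables of $\Sigma$ are
the first $N$ variables of a seed of $A_q(\tilde w)$.

Apply Theorem \ref{thm:two} to this seed, with $s$ and $\kappa$ extended
by zeros. The frozen variables of $A_q(\tilde w)$ $q$-commute with all
cluster variables, and their products are proportional to minors
$D_{\tilde w,\lambda}$. We can therefore clear denominators in
\eqref{twosided}. After splitting the terms and changing the $\ell_i$, we
get
\[
b(s)X^sD_{\tilde w,\lambda}=\sum_iv^{\ell_i(s)}g_iX^{s+\kappa}h_i,
\]
with $\lambda$ independent of $s$ and weight vectors
$g_i,h_i\in A_q(\tilde w)$.

Apply the operator $\pi$ of Lemma \ref{lem:pi}, and then $\mathrm{pr}$.
The left side becomes $b(s)X^s$. We expand the right side by
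\eqref{leibniz}. The weight of $X^s$ is linear in $s$, the operator $r'_0$
annihilates $U^-$, and all the $r'_i$ preserve $A_q(\tilde w)$. So the
right side becomes a fixed finite sum of terms
\[
v^{\ell(s)}\,g\;r'_{j_m}\cdots r'_{j_1}(X^{s+\kappa})\;h
\qquad(g,h\in A_q(w),\ j_1,\dots,j_m\in I).
\]
By Lemma \ref{lem:right} the right multiplication by $h$ lies in
$\sum_\xi\D K_\xi$. Move each $K_\xi$ to the right. It multiplies
$X^{s+\kappa}$ by a power of $q$ whose exponent is an integral affine
function of $s$. This gives the operator $P(s)$.
\end{proof}

For $f\in A_q(w)$ consider the Laurent polynomials $b(t)\in\K[t^{\pm1}]$
such that $P(s)f^{s+1}=b(q^s)f^s$ $(s\in\Z_{\ge0})$ for some
$P(s)\in\D[v^{\pm s}]$. They form an ideal. We call its generator $b_f(t)$
the quantum $b$-function of $f$.

\begin{cor}
Let $f\ne1$ be a cluster monomial of $A_q(w)$.
\begin{enumerate}
\item We have $b_f\ne0$. Every root of $b_f$ is of the form
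$\zeta q^{-\alpha}$, where $\zeta$ is a root of unity and $\alpha$ is a
positive rational number.
\item We have $b_f(q^{-1})=0$.
\item The Ore localization $A_q(w)[f^{-1}]$ exists. For large $m$ it is
generated by the single element $f^{-m}$ under the $r'_i$ and the left
multiplications by $A_q(w)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) follows from Theorem \ref{thm:intro}.

Let $\T$ be the torus of a seed in which $f$ is a monomial. Conjugation by
$f$ is diagonalizable on $\T$. So each $y\in A_q(w)$ satisfies a relation
$\sum_{j=0}^nc_jf^jyf^{n-j}=0$ with $c_0c_n\ne0$, which gives the Ore
condition. The $r'_i$ extend to $A_q(w)[f^{-1}]$ and to $\T$ by
\eqref{leibniz}. Summing geometric progressions, we see that
$r'_i(X^\gamma f^s)f^{-s}$ is an exponential polynomial in $s\in\Z$ with
coefficients in $\T$. Hence so is $(P(s)f^{s+1})f^{-s}$, for a fixed
expression of $P(s)$ in the generators. An exponential polynomial is
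determined by its values on $\Z_{\ge0}$. Therefore
$P(s)f^{s+1}=b_f(q^s)f^s$ holds for all $s\in\Z$.

Since $f^{-1}\notin A_q(w)$, the case $s=-1$ gives (ii). Since
$b_f(q^s)\ne0$ for $s\ll0$, we obtain (iii).
\end{proof}

We conclude with three examples.

First, let $\mathfrak g=\mathfrak{sl}_2$ and $A_q(w)=\K[F]$. We have
$r'(F^n)=q^{n-1}[n]_qF^{n-1}$, and $\D$ is spanned by the operators
$F^a(r')^c$. For $f=F^m$ only the terms with $c=a+m$ contribute to the
functional equation, and we find
$b_f(t)=\prod_{j=1}^m(1-q^{2j}t^{2m})$. Thus roots of unity and
non-integral exponents do occur.

Next, let $f=1+F$ in the same algebra. Every element of $\D$ is a finite
sum of the substitutions $F\mapsto q^{2k}F$ with coefficients in
$\K[F^{\pm1}]$. A functional equation would read
\[
\sum_kp_k(F,v^s)(1+q^{2k}F)^{s+1}=b(q^s)(1+F)^s
\]
with Laurent polynomials $p_k$. Distinct geometric progressions in $s$ are
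linearly independent over $\K(F)$, so $p_0(F,v^s)(1+F)=b(q^s)$. Setting
$F=-1$ gives $b=0$. Hence Theorem \ref{thm:intro} does not extend to all
elements of $A_q(w)$.

Finally, let $V$ be regular of commutative parabolic type, attached to the
vertex $i_0$. The algebra $A_q(V)$ of \cite{Kam} is $A_q(w)$ for an element
$w$ with $w\varpi_{i_0}=-\varpi_{i_0}$. The minor $D_{w,\varpi_{i_0}}$ has
weight $-2\varpi_{i_0}$, and by \eqref{minor} it is annihilated by $r'_i$
for $i\ne i_0$. So it is a highest weight vector for the quantized Levi
subalgebra. By multiplicity freeness it is proportional to the quantum
relative invariant $f_q$. Thus $f_q$ is, up to a scalar, a frozen variable
of $A_q(w)$, and Kamita's formula for ${}^tf_q(\partial)f_q^{s+1}$ is an
explicit instance of Theorem \ref{thm:intro}.

\end{document}
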